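\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observ}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\mast}{\mathsf{mast}}
\newcommand{\bparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{A Short Proof of the Extremal Maximum Agreement Subtree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mast(n)$ be the largest $k$ such that every two unrooted binary phylogenetic trees on the same $n$ leaves have a common restriction to $k$ leaves. Markin proved that $\mast(n)\in\Theta(\log n)$. We give a short, self-contained proof of this theorem, consisting of two elementary lemmas and one induction. It shows that $\mast(n)\ge\frac1{18}\log_2 n$ for every $n\ge2$.
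\end{abstract}

\section{Introduction}

A maximum agreement subtree of two binary trees can be computed in polynomial time~\cite{SW93}, but it took much longer to determine how small it can be. In 1992 Kubicka, Kubicki and McMorris~\cite{KKM92} placed $\mast(n)$ between $\Omega(\sqrt{\log\log n})$ and $O(\log n)$. Steel and Sz\'ekely~\cite{SS09} raised the lower bound to $\Omega(\log\log n)$, Martin and Thatte~\cite{MT13} raised it to $\Omega(\sqrt{\log n})$, and Markin~\cite{Markin} reached the correct order $\Omega(\log n)$. Markin's proof, the only one we know of, first aligns the leaf orders of the two trees by the Erd\H{o}s--Szekeres theorem. An iterative construction with several cases then gives $\Omega(\log n/\log\log n)$ leaves. A second construction, which calls the first one and a caterpillar bound from~\cite{MT13}, gives $\frac1{48}\log n$ leaves for large $n$.

Here we replace all of these steps by a single induction. Root the two trees arbitrarily, and let $r$ and $m$ be the sizes of their rooted and unrooted maximum agreement subtrees. We prove that
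\[
n\le(22m/r)^{4r},
\]
which implies the lower bound because $r\le m$. There are two ingredients. First, both trees have height at most $h=(O(m/r))^r$. Second, a bound $h$ on the heights yields two leaf sets of size at least $n/(2h^2)$ whose rooted agreement subtrees can be joined. On one of these sets the value of $r$ is at least halved. The new point is that the height bound depends on $r$, so it improves as the induction proceeds, and the logarithms of the successive losses sum to $O(m)$.

Several ideas come from earlier work. Playing rooted against unrooted agreement, and intersecting the subtrees that hang off a path in each tree, are taken from Markin~\cite{Markin}. Joining two rooted agreement subtrees, in order to double the size of the agreement, is how Martin and Thatte~\cite{MT13} treat two balanced trees. Our height bound is a two-parameter version of their caterpillar bound, which builds on~\cite{SS09}. We prove it by a recurrence of the kind introduced by Erd\H{o}s and Szekeres~\cite{ES35}. No result of these papers is assumed.

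\section{Preliminaries}

An \emph{unrooted $X$-tree} is a tree with leaf set $X$ whose other nodes have degree three. In a \emph{rooted $X$-tree} every node that is not a leaf has exactly two children, which are unordered. A single leaf counts as a tree of either kind. We write $|T|$ for the number of leaves of $T$, and we identify trees that are isomorphic by a map preserving the leaf labels and the root, if there is one. Logarithms are to base $2$.

For a nonempty $Y\subseteq X$, the \emph{restriction} $T|Y$ is the smallest subtree of $T$ containing $Y$, rooted at its top node if $T$ is rooted, with all non-root nodes of degree two suppressed. A \emph{rooting} of an unrooted tree subdivides one edge and makes the new node the root. \emph{De-rooting}, that is, suppressing the root, reverses this operation and commutes with restriction.

A \emph{clade} of a rooted tree $T$ is the set of leaves descending from one node. Two nonempty leaf sets $A$ and $B$ are \emph{separated} in $T$ if they lie in disjoint clades. Equivalently, $T|(A\cup B)$ consists of $T|A$ and $T|B$ joined under a root. In particular, separation is unaffected by restriction to a set containing $A\cup B$.

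\bparagraph{Caterpillars and combs}
A tree is a \emph{caterpillar} if each of its internal nodes has a leaf as a neighbor. A sequence $(x_1,\dots,x_k)$ of distinct leaves of a rooted tree $T$ is a \emph{comb} of $T$, of length $k$, if $\set{x_i}$ is separated from $\set{x_{i+1},\dots,x_k}$ for each $i<k$. This says that $T|\set{x_1,\dots,x_k}$ is the rooted caterpillar whose leaves, read from the top down, are $x_1,\dots,x_k$. Every subsequence of a comb is a comb, and two leaves form a comb in either order.

\bparagraph{Maximum agreement subtree}
Two $X$-trees $T$ and $S$, both rooted or both unrooted, \emph{agree} on $Y\subseteq X$ if $T|Y=S|Y$. The largest size of such a set $Y$ is $\mast(T,S)$. The minimum of $\mast(T,S)$ over all pairs of unrooted trees on the same $n$ leaves is $\mast(n)$.

\section{Dual bound for rooted and unrooted agreement}

Throughout this section $T$ and $S$ are unrooted $X$-trees with $|X|=n\ge2$, and $T'$ and $S'$ are arbitrary rootings of them. Put $m:=\mast(T,S)$, and for nonempty $Z\subseteq X$ put
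\[
\rho(Z):=\mast(T'|Z,\,S'|Z).
\]
If $T'$ and $S'$ agree on a set then so do $T$ and $S$. Hence $1\le\rho(Z)\le m$.

\begin{theorem}\label{thm:dual}
Every nonempty $Z\subseteq X$ satisfies $|Z|\le f(\rho(Z))$, where $f(t):=(22m/t)^{4t}$.
\end{theorem}

The function $f$ is increasing on $(0,m]$, since the derivative of $t\ln(22m/t)$ is $\ln(22m/t)-1$. We will produce agreement subtrees in the following two ways.

\begin{observ}\label{obs:comb}
Let $(x_1,\dots,x_k)$ be a comb of $S'|Z$. If it is also a comb of $T'|Z$, then $k\le\rho(Z)$. If its reversal is a comb of $T'|Z$, then $k\le m$.
\end{observ}

Indeed, in the first case the two trees restrict to the same rooted caterpillar. In the second case the two restrictions become equal after de-rooting, because an unrooted caterpillar can be read from either end.

\begin{observ}\label{obs:join}
If $A,B\subseteq Z$ are separated in both $T'$ and $S'$, then $\rho(A)+\rho(B)\le\rho(Z)$.
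\end{observ}

To see this, let $T'$ and $S'$ agree on nonempty sets $A_0\subseteq A$ and $B_0\subseteq B$. The restriction of either tree to $A_0\cup B_0$ consists of $T'|A_0$ and $T'|B_0$ joined under a root, so the trees agree on $A_0\cup B_0$.

\bparagraph{Bounding the combs}
The first lemma concerns a single tree.

\begin{lemma}\label{lem:comb}
Let $U$ be a rooted tree whose leaf set is linearly ordered, and let $a,b$ be positive integers. If all increasing combs of $U$ have length at most $a$ and all decreasing combs have length at most $b$, then $|U|\le 2^{a-1}\binom{a+b}{a}$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being clear. If $|U|\ge2$, then $a,b\ge2$. Let $L$ and $R$ be the clades of the two children of the root. Put $x:=\min L$ and $y:=\min R$, and choose the names so that $x<y$. The leaves fall into three sets,
\[
R,\qquad L_>:=\set{z\in L: z>y},\qquad L_<:=\set{z\in L: z<y}.
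\]
An increasing comb in $R$ can be extended by putting $x$ in front. An increasing comb in $L_>$, or a decreasing comb in $L_<$, can be extended by putting $y$ in front. So the restrictions of $U$ to these three sets, when nonempty, satisfy the hypothesis with parameters $(a-1,b)$, $(a-1,b)$ and $(a,b-1)$ respectively. Therefore
\[
|U|\le 2\cdot2^{a-2}\binom{a+b-1}{a-1}+2^{a-1}\binom{a+b-1}{a}=2^{a-1}\binom{a+b}{a}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:height}
If $\rho(Z)=r$, then every comb of $T'|Z$ or of $S'|Z$ has length at most $\frac12(11m/r)^r$.
\end{corollary}

\begin{proof}
By symmetry, consider a comb $(x_1,\dots,x_k)$ of $T'|Z$. Order its leaves by $x_1<\dots<x_k$, so that every increasing sequence of them is a comb of $T'|Z$. By Observation~\ref{obs:comb}, the tree $S'|\set{x_1,\dots,x_k}$ satisfies the hypothesis of Lemma~\ref{lem:comb} with $a=r$ and $b=m$. Using $r\le m$ and the standard estimate $\binom Nr\le(eN/r)^r$, we get
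\[
k\le2^{r-1}\binom{r+m}{r}\le\frac12\Big(\frac{4em}{r}\Big)^r\le\frac12\Big(\frac{11m}{r}\Big)^r.\qedhere
\]
\end{proof}

\bparagraph{Splitting the leaf set}
When all combs are short, Observation~\ref{obs:join} can be applied to two large sets.

\begin{lemma}\label{lem:split}
Let $U$ and $V$ be rooted $Z$-trees, with $|Z|\ge2$, all of whose combs have length at most $h$. Then there are sets $A,B\subseteq Z$, each of size at least $|Z|/(2h^2)$, that are separated in both $U$ and $V$.
\end{lemma}

\begin{proof}
The nodes of $U$ whose clades have more than $|Z|/2$ leaves form a path that starts at the root and contains no leaf. The clades hanging off this path partition $Z$ into sets of size at most $|Z|/2$, which we call \emph{rows}. Taking one leaf from each row, from the top down, gives a comb, so there are at most $h$ rows. In the same way $V$ partitions $Z$ into at most $h$ \emph{columns}, each of size at most $|Z|/2$.

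A \emph{cell} is the intersection of a row and a column. Call it \emph{large} if it has at least $|Z|/(2h^2)$ leaves. There are at most $h^2$ cells, so the large ones cover more than $|Z|/2$ leaves. Hence they lie neither in a single row nor in a single column. Take two large cells in different rows. If they share a column, take a large cell outside that column; it is in a different row from at least one of the two. In either case we have large cells $A$ and $B$ in different rows and different columns. They are separated in both trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We use induction on $|Z|$. If $|Z|=1$, the claim is $1\le f(1)$. Otherwise put $r:=\rho(Z)$ and $h:=\frac12(11m/r)^r$. By Corollary~\ref{cor:height}, we may apply Lemma~\ref{lem:split} to $T'|Z$ and $S'|Z$. Let $A$ and $B$ be the sets it provides. By Observation~\ref{obs:join} one of them, say $A$, has $\rho(A)\le r/2$. Since $A$ is a proper subset of $Z$ and $f$ is increasing, induction gives $|A|\le f(r/2)$. Thus
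\[
|Z|\le2h^2|A|\le\Big(\frac{11m}{r}\Big)^{2r}\Big(\frac{44m}{r}\Big)^{2r}=\Big(\frac{22m}{r}\Big)^{4r}=f(r).\qedhere
\]
\end{proof}

\begin{remark}
Markin's intermediate ``dual'' theorem states that either $\mast(T,S)\ge\log n$ or $\mast(T',S')\in\Omega(\log n/\log\log n)$, witnessed in both cases by a caterpillar. If the shape is not prescribed, Theorem~\ref{thm:dual} improves the second alternative to $\mast(T',S')>\frac1{40}\log n$. Indeed, $m<\log n$ and $\rho(X)\le\frac1{40}\log n$ together would give $n\le880^{(\log n)/10}<n$.
\end{remark}

\section{Asymptotics of $\mast(n)$}

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
\tfrac1{18}\log n\le\mast(n)\le2\lceil\log n\rceil+1.
\]
In particular, $\mast(n)\in\Theta(\log n)$.
\end{theorem}

\begin{proof}
The upper bound is due to Kubicka, Kubicki and McMorris~\cite{KKM92}, and we recall the argument. Let $T$ be an unrooted caterpillar on $n$ leaves, and let $S$ be obtained by de-rooting a tree of height $\lceil\log n\rceil$ on the same leaves. A common restriction to $k$ leaves is a caterpillar, so it contains a path with $k-1$ edges. Restriction does not lengthen paths, and no path in $S$ has more than $2\lceil\log n\rceil$ edges. Hence $k\le2\lceil\log n\rceil+1$.

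For the lower bound, take any two unrooted $X$-trees $T$ and $S$ with $|X|=n$, root them arbitrarily, and put $m:=\mast(T,S)$. Theorem~\ref{thm:dual} with $Z=X$ gives
\[
n\le f(\rho(X))\le f(m)=22^{4m}<2^{18m}.\qedhere
\]
\end{proof}

\end{document}
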